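# Hadwiger's covering bound for unconditional bodies in dimension five, and an $O(n2^n)$ bound for all symmetric bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Vritsiou proved the illumination conjecture for 1-unconditional convex bodies in $\mathbb R^3$ and $\mathbb R^4$. We prove the conjectured bound $I(K)\le 32$ for every 1-unconditional body in $\mathbb R^5$. We also prove $I(K)\le 2^n$ for every normalized 1-unconditional body in $\mathbb R^n$ that contains a unit coordinate cube of dimension $n-2$. Finally, we show that $I(K)\le Cn2^n$ for every centrally symmetric convex body, which removes the factor $\log n$ from the classical bound of Rogers.

## 1. Introduction

A vector $d$ *illuminates* a boundary point $x$ of a convex body $K\subset\mathbb R^n$ if $x+td\in\operatorname{int}K$ for some $t>0$. The illumination number $I(K)$ is the least number of vectors that together illuminate all of $\partial K$. It equals the least number of translates of $\operatorname{int}K$ that cover $K$. The Hadwiger–Boltyanski conjecture states that $I(K)\le2^n$, with equality only for parallelepipeds.

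A body is *unconditional* (or 1-unconditional) if it is invariant under sign changes of the coordinates. After a diagonal linear map it is *normalized*: $e_i\in\partial K$ for all $i$. Write $\mathbf 1=e_1+\dots+e_n$.

### Previous results

Sun and Vritsiou [15] proved $I(K)\le 2^n-2$ for normalized unconditional bodies other than parallelepipeds in each of the following cases:

* $n=3$ or $n=4$;
* $\mathbf 1-e_p\in K$ for some $p$;
* $n\ge4$ and $\mathbf 1-e_p-e_q\in K$ for *all* $p\ne q$;
* no extreme point of $K$ has a zero coordinate.

Unconditional bodies that are also invariant under coordinate permutations satisfy the conjecture in every dimension [17, 16, 14]. In $\mathbb R^5$, the bounds in the literature that apply to all unconditional bodies are $3^5-1=242$ [15, §2] and the bound $305$ for symmetric bodies [1].

In high dimensions, the best known bound for centrally symmetric bodies, and also for unconditional ones, is
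$$I(K)\le 2^n\,(n\log n+n\log\log n+5n).$$
It comes from Rogers' bound on the translative covering density $\theta(K)$ and the inequality $I(K)\le2^n\theta(K)$ [12, 13]. Gorodzha [5] recently obtained $2^n(n\log n+n\log\log n+O(n))$ without assuming symmetry.

### New results

**Theorem 1.** *Every unconditional convex body $K\subset\mathbb R^5$ satisfies $I(K)\le 32$.*

**Theorem 2.** *Let $n\ge3$ and let $K\subset\mathbb R^n$ be a normalized unconditional convex body. If $\mathbf 1-e_p-e_q\in K$ for one pair $p\ne q$, then $I(K)\le2^n$.*

**Theorem 3.** *There is an absolute constant $C$ such that every centrally symmetric convex body $K\subset\mathbb R^n$ satisfies $I(K)\le Cn2^n$.*

The cube shows that Theorems 1 and 2 are sharp. The hypothesis of Theorem 2 is weaker than both the second and the third hypothesis listed above. Theorem 3 applies in particular to every unconditional body. According to [11], $\theta(K)$ can have order $n\log n$ for symmetric $K$, so Theorem 3 cannot be obtained by improving the covering density.

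We do not characterize equality in Theorems 1 and 2. The inequality $I(K)\le 2^n$ for general unconditional bodies remains open for $n\ge6$.

The proofs of Theorems 1 and 2 are elementary. They develop a device of [15, 16], also used in [14]: the signs of a direction decide which of its coordinates are large, and a zero coordinate of $x$ leaves one sign free to choose. The proof of Theorem 3, in Section 5, is independent of the rest. It uses the slicing theorem of Klartag and Lehec.

## 2. Normals and marked vectors

In Sections 2–4, $K$ is normalized and unconditional. Then $K$ and its polar $K^\circ$ are unconditional and lie in $[-1,1]^n$.

For $J\subset[n]$, let $v_J$ be the vector $v$ with its coordinates outside $J$ set to zero. Call $J$ a *unit set* if $\mathbf 1_J\in K$. A sign vector $\varepsilon$ *agrees* with $x$ if $\varepsilon_ix_i\ge0$ for all $i$.

For $x\in\partial K$ let $N(x)=\{y\in K^\circ:\langle x,y\rangle=1\}$. We say that $d$ *lights* $x$ if $\langle d,y\rangle>0$ for all $y\in N(x)$. By separation, this holds exactly when $-d$ illuminates $x$. The set
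$$\mathcal N=\{(x,y):x\in\partial K,\ y\in N(x)\}$$
is compact, so "$d$ lights $x$" is an open condition on $(x,d)\in\partial K\times\mathbb R^n$.

Changing the signs of coordinates of $y$ gives the first two facts below, and the third follows from the first.

* **(F1)** If $y\in N(x)$, then $x_iy_i\ge0$ for all $i$, and $\sum_i|x_i||y_i|=1$.
* **(F2)** If $J$ is a unit set and $y\in K^\circ$, then $\sum_{i\in J}|y_i|\le1$.
* **(F3)** If $d_ix_i>0$ for all $i$, then $d$ lights $x$.

**Lemma 4.** *Let $f,g$ be continuous functions on a compact set, with $f\ge0$ everywhere and $g>0$ wherever $f=0$. Then $Mf+g>0$ everywhere for all large $M$.*

*Proof.* The open sets $\{Mf+g>0\}$ increase with $M$ and cover the compact set. ∎

A *marked vector* is a pair $(B,v)$ with $B\subset[n]$ and $v\in\mathbb R^n$. It *serves* $x\in\partial K$ if

1. $v_ix_i>0$ for all $i\in B$, and
2. $\langle v,y\rangle>0$ for every $y\in N(x)$ with $y_B=0$.

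**Lemma 5.** *If every point of $\partial K$ is served by one of $k$ marked vectors, then $I(K)\le k$.*

*Proof.* Let $U_M$ be the set of $x\in\partial K$ such that, for one of the marked vectors, condition 1 holds and $v+Mv_B$ lights $x$. This set is relatively open.

Under condition 1, (F1) gives $\langle v_B,y\rangle\ge0$ on $N(x)$, with equality only if $y_B=0$. Hence the sets $U_M$ increase with $M$, and by Lemma 4 they cover $\partial K$. By compactness, one of them equals $\partial K$. ∎

In each construction below we attach to every $\varepsilon\in\{\pm1\}^n$ one marked vector whose coordinates are nonzero and have the signs $\varepsilon$. By (F3), **points with no zero coordinate are then automatically served.**

## 3. Proof of Theorem 2

Let $A=[n]\setminus\{p,q\}$, which is a unit set. Say that $\varepsilon$ *fits* $x$ if $\varepsilon_i=x_i$ for every $i\in A$ with $|x_i|=1$. For $l\in\{p,q\}$ put
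$$Y_l=\Big\{a\in[0,\infty)^A:\ \sum_{i\in A}a_i=1,\ \ a+e_l\in K^\circ\Big\}.$$
Then
$$|x_l|+\sum_{i\in A}a_i|x_i|\le1\qquad(x\in K,\ a\in Y_l).\tag{1}$$

**Lemma 6.** *Let $y\in N(x)$.*

*(i) Suppose $x_py_p=x_qy_q=0$. Then $\sum_{i\in A}|y_i|=1$, and $y_i=0$ for every $i\in A$ with $|x_i|<1$. If $\varepsilon$ fits $x$, then $\langle\varepsilon_A,y\rangle=1$.*

*(ii) Let $\{l,w\}=\{p,q\}$. Suppose that $y_w=0$, that $x_l\ne0$, and that $\varepsilon$ agrees with $x$ on $A\cup\{l\}$. If $c>|x_l|$, or if $c=1$ and $Y_l=\emptyset$, then $\langle\varepsilon_A+c\varepsilon_le_l,\,y\rangle>0$.*

*Proof.* Part (i) follows from $1=\sum_A|x_i||y_i|\le\sum_A|y_i|\le1$.

For (ii), let $s$ be the sum of $|y_i|$ over the $i\in A$ with $x_i\ne0$, and $t$ the sum over the other $i\in A$. By (F2) and (F1), $s+t\le1\le s+|x_l||y_l|$. Hence
$$\langle\varepsilon_A+c\varepsilon_le_l,y\rangle\ \ge\ s-t+c|y_l|\ \ge\ s+(c-|x_l|)\,|y_l| .$$
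This is positive if $c>|x_l|$, since $s$ and $y_l$ do not both vanish. If $c=1$ and the left side is not positive, then $s=0$, so $|y_l|=1$ and $t=1$. In that case $(|y_i|)_{i\in A}\in Y_l$. ∎

### Case 1: one of $Y_p,Y_q$ is empty, say $Y_p$; or $Y_p=Y_q=\{e_j\}$ for some $j\in A$

We first find $c\ge1$ such that
$$\big(\{q\},\ \varepsilon_A+c\varepsilon_pe_p+\varepsilon_qe_q\big)\tag{2}$$
serves every $x$ with $x_q\ne0$ with which $\varepsilon$ agrees.

If $Y_p=\emptyset$, take $c=1$. For $x_p\neq0$ use Lemma 6(ii). For $x_p=0$ and $y\in N(x)$ with $y_q=0$, Lemma 6(i) shows that the inner product is at least $1-|y_p|$. This is positive, since otherwise $(|y_i|)_{i\in A}\in Y_p$.

If $Y_p=Y_q=\{e_j\}$, then $|y_p|<1$ on the compact set
$$\Big\{y\in K^\circ:\ y_q=y_j=0,\ \sum_{i\in A}|y_i|=1\Big\}.$$
Choose $c>1$ with $c|y_p|<1$ on this set. For $x_p\ne0$ use Lemma 6(ii). For $x_p=0$, note that $x_q\ne0$ and (1) give $|x_j|<1$. By Lemma 6(i), every $y\in N(x)$ with $y_q=0$ lies in the set above, and the inner product is at least $1-c|y_p|>0$.

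Next we treat the points with $x_q=0$. For $\sigma\in\{\pm1\}^{A\cup\{p\}}$ let
$$u(\sigma)=\sigma_A+\gamma\sigma_pe_p,\qquad \gamma=\begin{cases}2&\text{if }\prod_i\sigma_i=1,\\ 1/2&\text{otherwise.}\end{cases}$$
Every $x\in\partial K$ with $x_q=0$ is lit by some $u(\sigma)$. Indeed, setting $y_q$ to zero keeps $y$ in $N(x)$, so we may assume $y_q=0$. Choose $\sigma$ agreeing with $x$ as follows.

* If $x_p=0$, use the free sign $\sigma_p$ to get $\gamma=1/2$, and apply Lemma 6(i).
* If $x_p\ne0$ and $x$ has a zero coordinate in $A$, use that free sign to get $\gamma=2$, and apply Lemma 6(ii).
* Otherwise $\sigma$ is determined, and (F1) suffices.

By openness and compactness, there is $\eta>0$ such that every such $x$ is lit by both vectors $u(\sigma)\pm\eta e_q$ for some $\sigma$.

Now attach (2) to $\varepsilon$ if $\prod_{i=1}^n\varepsilon_i=1$. Otherwise attach $(\emptyset,\ u(\sigma)+\eta\varepsilon_qe_q)$, where $\sigma$ is the restriction of $\varepsilon$ to $A\cup\{p\}$. Every $\sigma$ occurs in the second family, so all points with $x_q=0$ are served. If $x_q\ne0$ and $x$ has a zero coordinate, then some $\varepsilon$ with product $1$ agrees with $x$, and (2) serves $x$.

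### Case 2: all other bodies

Now there are $a\in Y_p$, $b\in Y_q$ and *distinct* indices $j_p,j_q\in A$ with $a_{j_p}>0$ and $b_{j_q}>0$. By (1) there is $c\in(0,1)$ such that
$$x\in K,\ \ |x_{j_l}|=1\quad\Longrightarrow\quad|x_l|<c\qquad(l=p,q).\tag{3}$$

Given $\varepsilon$, put $(w,l)=(p,q)$ if $\prod_{i\in A}\varepsilon_i=1$, and $(w,l)=(q,p)$ otherwise. Attach a marked vector according to the table.

| type | condition | marked vector |
|---|---|---|
| a | $\varepsilon_l=-\varepsilon_{j_l}$ | $(\{w\},\ \varepsilon_A+\varepsilon_we_w+c\varepsilon_le_l)$ |
| b | $\varepsilon_l=\varepsilon_{j_l}$ and $\varepsilon_w=\varepsilon_{j_w}$ | $(\{p,q\},\ \varepsilon)$ |
| c | $\varepsilon_l=\varepsilon_{j_l}$ and $\varepsilon_w=-\varepsilon_{j_w}$ | $(\emptyset,\ 3\varepsilon_A+\varepsilon_pe_p+\varepsilon_qe_q)$ |

Let $x\in\partial K$ have a zero coordinate. Up to exchanging $p$ and $q$, there are four possibilities.

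* **$x_p=x_q=0$.** Choose $\varepsilon$ of type c that fits $x$. By Lemma 6(i), the inner product with any $y\in N(x)$ is at least $3-2$.

* **$x_p\ne0$ and $x_q=0$.** By (1), some $i\in A$ has $|x_i|<1$. So we can choose $\varepsilon_A$ that fits $x$ and gives $w=p$. Put $\varepsilon_p=\operatorname{sign}x_p$ and $\varepsilon_q=-\varepsilon_{j_q}$, which gives type a. If $y_p=0$, the inner product is at least $1-c$ by Lemma 6(i).

* **$x_px_q\ne0$ and $x_{j_q}=-\operatorname{sign}x_q$.** Then $|x_q|<c$ by (3). Since $x$ has a zero coordinate in $A$, some $\varepsilon$ agreeing with $x$ gives $w=p$. It has type a, and Lemma 6(ii) applies.

* **$x_px_q\ne0$, $x_{j_p}\ne-\operatorname{sign}x_p$ and $x_{j_q}\ne-\operatorname{sign}x_q$.** There is an $\varepsilon$ that fits $x$, with $\varepsilon_p=\varepsilon_{j_p}=\operatorname{sign}x_p$ and $\varepsilon_q=\varepsilon_{j_q}=\operatorname{sign}x_q$. It has type b, and Lemma 6(i) applies.

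In both cases $2^n$ marked vectors serve all of $\partial K$. Lemma 5 proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $n=5$. By Theorem 2 we may assume that **no triple is a unit set**.

### 4.1. Numbering the coordinates

Call distinct indices $i,j$ *adjacent* if $\{i,j\}$ is a unit set. Put
$$Z(j)=\{i\ne j:\ x_i=0\text{ for every }x\in K\text{ with }|x_j|=1\}.$$
No element of $Z(j)$ is adjacent to $j$. Moreover, since $|x_i||y_i|+|x_j||y_j|\le1$ for $x\in K$ and $y\in K^\circ$,
$$y\in K^\circ,\quad|y_j|=1,\quad y_i\ne0,\quad i\ne j\qquad\Longrightarrow\qquad i\in Z(j).\tag{4}$$

Call $\{i,j\}$ a *twin pair* if $Z(i)=\{j\}$, $Z(j)=\{i\}$ and $e_i+e_j\in K^\circ$. Twin pairs are pairwise disjoint and are not unit sets.

We call $P=\{1,2\}$ and $Q=\{3,4\}$ the *matches*, and $P,Q,\{5\}$ the *blocks*. A *unit match* is a match that is a unit set. A *cross pair* consists of two indices from different blocks.

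**Lemma 7.** *The coordinates can be numbered so that every twin pair is a match and one of the following holds.*

* **(A)** *Every index in a unit match is adjacent to $5$, and is non-adjacent to at most one other index.*
* **(B)** *$P$ is a twin pair, and $3,4,5$ are pairwise adjacent.*

*Proof.* Condition (A) is vacuous if neither match is a unit set. If there are two twin pairs, take them as $P$ and $Q$. If there is exactly one, take it as $P$. Then either the other three indices contain a non-adjacent pair, which we take as $Q$, or (B) holds.

If there is no twin pair, consider the graph of non-adjacent pairs. If it has two disjoint edges, take them as $P$ and $Q$. Otherwise its edge set is empty, a triangle, or a star. In the first case use any numbering. Give a triangle the labels $1,2,5$. For a star, label the centre $1$ and one leaf $2$. In each case (A) holds. ∎

Fix such a numbering. Choose $\tau\in(0,1)$ so close to $1$ that $\tau\mathbf 1_J\notin K$ whenever $J$ is not a unit set. For a cross pair $B$ define the relatively open set
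$$O_B=\Big\{x\in\partial K:\ \sum_{i\notin B}|x_i|<\tau\Big\}.$$

**Lemma 8.** *Let $x\in\partial K$ be supported in a triple $D$. Then either $x\in O_B$ for some cross pair $B\subset D$, or $\{i:|x_i|\ge\tau\}$ is a unit match.*

*Proof.* The set $\{i:|x_i|\ge\tau\}$ is a unit set, so it has at most two elements. If it is not a match, it lies in a cross pair $B\subset D$, and then $x\in O_B$. ∎

### 4.2. Leaders

Let $\varepsilon\in\{\pm1\}^5$. The *winner* of a match is its smaller index if its two signs are equal, and its larger index otherwise. The other index is the *loser*. We write $w_P,l_P,w_Q,l_Q$ for the winners and losers. The winner of the block $\{5\}$ is $5$. If only one sign in a match is prescribed, the other can be chosen to make either index the winner.

Label the four sign patterns on a match by the elements of $\mathbb Z_4$, in any fixed way. Let $\alpha$ and $\beta$ be the labels of $\varepsilon$ on $P$ and on $Q$. Define the ordered pair of *leaders* of $\varepsilon$ by the table.

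| $(\alpha-\beta,\ \varepsilon_5)$ | $(0,+)$ | $(1,-)$ | $(2,+)$ | $(3,-)$ | otherwise |
|---|---|---|---|---|---|
| leaders | $(w_P,5)$ | $(5,w_P)$ | $(5,w_Q)$ | $(w_Q,5)$ | $(w_P,w_Q)$ |

Two properties can be read off directly.

* **(L1)** Any signs on two blocks extend to an $\varepsilon$ whose leaders are the winners of these blocks, in some order.
* **(L2)** Any signs on one block extend to an $\varepsilon$ whose first leader is the winner of that block. If the block is a match, the second leader can be taken to be $5$.

### 4.3. The directions

Fix $\varepsilon$. Let $B$ be its set of leaders and let $R=[5]\setminus B$. A *task* for $\varepsilon$ is a set $T\subset R$ of one of two kinds:

* **first kind:** $T=\{j\}$, where $j$ is a loser, or $j=5\in R$;
* **second kind:** $T=R\setminus\{l\}$, where $l$ is the loser of a unit match whose winner lies in $B$.

Let $\mathcal N_T$ be the set of $(x,y)\in\mathcal N$ such that $x_T=0$ and $\varepsilon_iy_i\ge0$ for all $i\notin T$. For a task $T=\{j\}$ of the first kind we also require that $x\notin O_{B'}$ for every cross pair $B'$ not containing $j$. Each $\mathcal N_T$ is compact.

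**Lemma 9.** *There is a vector $d(\varepsilon)$, with nonzero coordinates of signs $\varepsilon$, such that*

1. *$\langle d(\varepsilon),y\rangle>0$ for every task $T$ and every $(x,y)\in\mathcal N_T$;*
2. *$d(\varepsilon)$ lights every $x\in O_B$ that has $\varepsilon_ix_i>0$ for both $i\in B$.*

*Proof.* It suffices to find weights $z_i>0$, $i\in R$, such that for every task $T$,
$$\sum_{i\in R\setminus T}z_i|y_i|>\sum_{j\in T}z_j|y_j|\qquad\text{whenever }(x,y)\in\mathcal N_T\text{ and }y_B=0.\tag{5}$$
Indeed, put $d(\varepsilon)=M'\varepsilon_B+\sum_{i\in R}z_i\varepsilon_ie_i$. Statement 1 then holds for large $M'$, by Lemma 4 with $f=\sum_B|y_i|$. In statement 2, every $y\in N(x)$ has $\sum_B\varepsilon_iy_i>1-\tau$ by (F1). So that statement also holds for large $M'$.

For the pairs in (5), fact (F1) gives
$$\sum_{i\in R\setminus T}|x_i||y_i|=1.\tag{6}$$

*The exceptional case: (B) holds and $B=\{w_Q,5\}$.* Give $w_P,l_P,l_Q$ the weights $2,1,4$ respectively. There are three tasks.

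* For $T=\{l_P\}$, the left side of (5) is at least $2$ and the right side is at most $1$.
* For $T=P$, the left side is $4$ and the right side is at most $3$.
* For $T=\{l_Q\}$, we use that $P$ is a twin pair, so $|x_1|+|x_2|\le1$. Then (6) forces $|y_1|=1$ or $|y_2|=1$. By (4), $y_{l_Q}=0$, and (5) holds.

*All other cases.* Put
$$\pi_i=\begin{cases}1-2|Z(i)|&\text{if }i\in\{w_P,w_Q\},\\ -2|Z(i)|&\text{otherwise,}\end{cases}$$
and let $z_i=M+\pi_i$ with $M$ large. We apply Lemma 4 on the compact set of pairs in (5), with
$$f=\sum_{i\in R\setminus T}|y_i|-\sum_{j\in T}|y_j|,\qquad g=\sum_{i\in R\setminus T}\pi_i|y_i|-\sum_{j\in T}\pi_j|y_j|.$$

First, $y_T$ has at most one nonzero coordinate. This is clear for a task of the first kind. For the second kind, (6) gives $|y_l|=1$, so by (F2) $y$ vanishes at all indices adjacent to $l$. Under (A), at most one index of $T$ is not adjacent to $l$. Under (B), outside the exceptional case, we have $l=l_Q$ and $T=\{l_P,5\}$, and $5$ is adjacent to $l$. Together with (6), this shows $f\ge0$.

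Suppose $f=0$, and let $J=\{i\in R\setminus T:y_i\ne0\}$. Then some $j\in T$ has $|y_j|=1$, we have $\sum_J|y_i|=1$, and $|x_i|=1$ for all $i\in J$. Hence
$$g=\sum_{i\in J}|y_i|(\pi_i-\pi_j),$$
and $J\subset Z(j)$ by (4). It remains to prove $\pi_i>\pi_j$ for each $i\in J$.

Fix $i\in J$; it is not adjacent to $j$. We claim that $Z(i)\subset\{j\}$.

* Suppose $i$ lies in a unit match. Under (A), $j$ is the only other index not adjacent to $i$, and the claim follows. Under (B) we would have $i\in Q$ and $j\in P$. This is impossible, because then $Z(j)\subset P$.
* Suppose $i$ does not lie in a unit match. Then the task is of the first kind. If there were $k\in Z(i)\setminus\{j\}$, then $x_j=x_k=0$, and Lemma 8 would apply with $D=[5]\setminus\{j,k\}$. Its first alternative is excluded by the definition of $\mathcal N_T$. Its second would put $i$ in a unit match.

Thus $|Z(i)|\le1\le|Z(j)|$. If $|Z(i)|<|Z(j)|$, then $\pi_i-\pi_j\ge1$.

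Otherwise $Z(i)=\{j\}$ and $Z(j)=\{i\}$. Then $J=\{i\}$ and $|y_i|=|y_j|=1$, so $\{i,j\}$ is a twin pair. By Lemma 7 it is a match, and it is not a unit set. The task is therefore of the first kind, so $j$ is the loser and $i$ is the winner. This gives $\pi_i=\pi_j+1$. ∎

### 4.4. Every boundary point is served

Attach to each $\varepsilon$ the marked vector $(\{\text{first leader of }\varepsilon\},\ d(\varepsilon))$. Let $x\in\partial K$ have support $S$. As noted in Section 2, we may assume $|S|\le4$.

Suppose first that $x\in O_B$ for a cross pair $B\subset S$. Choose signs on the two blocks meeting $B$ so that the elements of $B$ are the winners and carry the signs of $x$. By (L1) and Lemma 9(2), $x$ is served.

Assume from now on that there is no such $B$. In particular, $S$ is not a cross pair. Four cases remain.

* **$S=[5]\setminus\{j\}$.** Choose $\varepsilon$ agreeing with $x$. If $j\ne5$, use the free sign to make $j$ a loser. If $j=5$, use (L1) to make $w_P,w_Q$ the leaders. Then $\{j\}$ is a task, the leaders lie in $S$, and $(x,y)\in\mathcal N_{\{j\}}$ for every $y\in N(x)$. Lemma 9(1) applies.

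* **$|S|=3$.** By Lemma 8, $S$ consists of a unit match and one further index $k$. By (L1), some $\varepsilon$ agreeing with $x$ has as its leaders $k$ and the winner of this match. Then $T=[5]\setminus S$ is a task of the second kind, and $(x,y)\in\mathcal N_T$ for every $y\in N(x)$. Lemma 9(1) applies.

* **$S=\{i\}$, or $S=\{i,k\}$ is a match with $|x_k|<1$.** By (F1), no $y\in N(x)$ has $y_i=0$. By (L2), some $\varepsilon$ has first leader $i$ and $\varepsilon_ix_i>0$. Its marked vector serves $x$.

* **$S$ is a match and both of its coordinates have modulus $1$.** Then $S$ is a unit match. By (L2), some $\varepsilon$ agreeing with $x$ has leaders $(w,5)$, where $w$ is the winner of $S$. Let $l$ be the loser, and let $y\in N(x)$ have $y_w=0$. Then $|y_l|=1$. Under both (A) and (B), $l$ is adjacent to $5$, so $y_5=0$. Hence $(x,y)\in\mathcal N_T$ for the task $T=R\setminus\{l\}$, and $\langle d(\varepsilon),y\rangle>0$.

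So $32$ marked vectors serve all of $\partial K$. Lemma 5 proves Theorem 1. ∎

## 5. Proof of Theorem 3

Let $K=-K$ have volume $|K|=1$, and let $\|\cdot\|$ be its norm. By the classical bound we may assume $n\ge4$. For $z\in K$ put
$$m(z)=|K\cap(2z-K)|^{1/n}.$$
The set $K\cap(2z-K)$ is the Macbeath region of $z$. By the Brunn–Minkowski inequality, $m$ is concave on $K$. Also $m\ge0$ and $m(0)=1$.

In Rogers' random covering argument, the factor $n\log n$ is the logarithm of the size of a net of mesh about $1/n$. We sort the points of the net by the value of $m$. Points with small $m$ turn out to be few, and points with large $m$ are covered with higher probability.

We use two published theorems.

* **Blaschke–Santaló inequality.** $|K||K^\circ|\le|B_2^n|^2\le(2\pi e/n)^n$.
* **Slicing theorem** (Klartag and Lehec [10]). There is an absolute constant $L$ such that every log-concave probability density $f$ on $\mathbb R^n$ satisfies $(\sup f)^2\det\operatorname{Cov}(f)\le L^{2n}$. The equivalence of this form with the form for convex bodies is due to Ball [3] and Klartag [9]; see [4, §2.5].

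The next lemma is in the spirit of the polarity-based counts of Macbeath regions by Arya, da Fonseca and Mount [2]. Its proof combines a change of variables used by Klartag [9], a midpoint entropy argument as in [7], and an estimate familiar from [8].

**Lemma 10.** *Let $C_0=8\pi eL^2$. For $0<\delta<1$ and $t>0$,*
$$\big|\{z\in(1-\delta)K:\ m(z)\le t\}\big|\le(C_0t^2/\delta)^n .$$

*Proof.* Let $\Phi(\xi)=\log\int_Ke^{\langle\xi,u\rangle}\,du$. It is standard that $\nabla\Phi$ is a diffeomorphism from $\mathbb R^n$ onto $\operatorname{int}K$. The probability density
$$f(u)=e^{\langle\xi,u\rangle-\Phi(\xi)}\qquad(u\in K)$$
has mean $z=\nabla\Phi(\xi)$ and covariance $\nabla^2\Phi(\xi)$.

*The Jacobian.* Let $W$ be the midpoint of two independent samples from $f$. It has mean $z$ and the log-concave density
$$\rho(w)=2^n\int f(u)f(2w-u)\,du=2^nf(w)^2m(w)^n\qquad(w\in K).$$
We have
$$\log\rho(z)\ \ge\ \mathbb E\log\rho(W)\ \ge\ \mathbb E\log f(W)\ =\ \log f(z).$$
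The first step is Jensen's inequality. The second is the nonnegativity of relative entropy. The third holds because $\log f$ is affine on $K$. Hence $f(z)\ge(2m(z))^{-n}$, and the slicing theorem gives
$$\det\nabla^2\Phi(\xi)\le\big(2L\,m(z)\big)^{2n}.\tag{7}$$

*The range of $\xi$.* Choose $v\in K$ with $\langle\xi,v\rangle=h_K(\xi):=\max_{u\in K}\langle\xi,u\rangle$. For $0<s\le1$ we have $v+s(K-v)\subset K$, so
$$s^n\int_Ke^{s\langle\xi,u-v\rangle}\,du\le\int_Ke^{\langle\xi,u-v\rangle}\,du,$$
with equality at $s=1$. The logarithmic derivative of the left side at $s=1$ is therefore nonnegative. This says that $h_K(\xi)-\langle\xi,z\rangle\le n$. If $z\in(1-\delta)K$, it follows that $\delta h_K(\xi)\le n$, that is, $\xi\in(n/\delta)K^\circ$.

Now substitute $z=\nabla\Phi(\xi)$ and use (7) and the Blaschke–Santaló inequality. The volume in question is at most
$$(2Lt)^{2n}\,(n/\delta)^n\,|K^\circ|\le(8\pi eL^2t^2/\delta)^n.\qquad∎$$

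**Counting the points of a net.** Put $\delta=1/n$ and $K'=(1-\delta)K$. Let $X\subset K'$ be a maximal set whose points are at mutual $\|\cdot\|$-distance at least $\delta$. Then
$$K'\subset X+\delta\operatorname{int}K,\tag{8}$$
and the sets $z+\frac\delta2K$, $z\in X$, have disjoint interiors.

If $z\in X$ and $u\in z+\frac\delta2K$, then both $u$ and $2z-u$ lie in $(1-\frac\delta2)K$. Concavity gives $m(u)\le2m(z)$. Apply Lemma 10 with $\delta/2$ in place of $\delta$ and with $t=2r\delta$, and divide by $(\delta/2)^n$. This yields
$$\#\{z\in X:\ n\,m(z)\le r\}\le(16C_0r^2)^n\qquad(r>0).\tag{9}$$

**Covering one point.** Let $\lambda=1-2\delta$. Since $n\ge4$, we have $\lambda^n\ge1/16$. For $z\in K$,
$$K\cap(z+\lambda K)\supset(1-\lambda)z+\lambda\big(K\cap(z+K)\big).$$
By the symmetry of $K$ and the concavity of $m$,
$$|K\cap(z+K)|=m(z/2)^n\ge\Big(\frac{1+m(z)}2\Big)^n\ge2^{-n}\big(1+n\,m(z)\big).$$
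So a uniformly random point $c\in K$ satisfies
$$\mathbb P(z\in c+\lambda K)\ge\frac{1+n\,m(z)}{16\cdot2^n}.\tag{10}$$

**The covering.** Fix a positive integer $\kappa$, depending only on $C_0$, such that $16C_0r^2e^{-\kappa r}\le3^{-r}$ for all $r\ge1$. Take $k=16\kappa n2^n$ independent uniform points $c_1,\dots,c_k\in K$.

Let $r\ge1$ be an integer. By (10), a point $z\in X$ with $r-1\le n\,m(z)<r$ lies in none of the sets $c_i+\lambda K$ with probability at most $e^{-\kappa nr}$. By (9), the expected number of uncovered points of $X$ is at most
$$\sum_{r\ge1}\big(16C_0r^2e^{-\kappa r}\big)^n\le\sum_{r\ge1}3^{-r}<1.$$
So for some choice of the $c_i$, the sets $c_i+\lambda K$ cover $X$. By (8),
$$K'\subset\bigcup_{i=1}^k\big(c_i+\lambda K+\delta\operatorname{int}K\big)=\bigcup_{i=1}^k\big(c_i+\operatorname{int}K'\big).$$
Thus $K'$ is covered by $k$ translates of its interior, as in Hadwiger's formulation [6], and $I(K)=I(K')\le16\kappa\,n2^n$. ∎
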